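\documentclass[letterpaper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
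\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Exponential non-arithmeticity of length spectra]{Exponential non-arithmeticity of length spectra of subgroups and subsemigroups of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the Teichm\"uller length spectrum of any non-elementary subgroup of a mapping class group has exponentially small gaps, and that its part below $T$ contains exponentially many rationally independent lengths. Both bounds are optimal up to the exponent, and each strengthens the non-arithmeticity theorem of Choi and Kim. For a non-elementary subsemigroup, the same conclusions hold if and only if translation length is not additive on it. The exception does occur: non-elementary subsemigroups with arithmetic length spectrum exist exactly when the Teichm\"uller space has complex dimension at least two.
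\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ denotes a connected orientable finite-type surface with $\chi(S) < 0$. Its mapping class group $\Mod(S)$ acts isometrically on the Teichm\"uller space $\Tc = \Tc(S)$ with the Teichm\"uller metric $\dist_{\Tc}$. Fixing $o \in \Tc$, we write
$$
\len(g) := \lim_{n \to +\infty} \frac{\dist_{\Tc}(o, g^n o)}{n}
$$
for the translation length of $g \in \Mod(S)$. For pseudo-Anosov $g$, this is the logarithm of the stretch factor $\la_g$.

A subgroup, or more generally a subsemigroup, $\Ga \subset \Mod(S)$ is \emph{non-elementary} if two of its elements are independent pseudo-Anosov mapping classes. Its \emph{Teichm\"uller length spectrum} is the discrete set
$$
\len(\Ga) := \{ \len(g) : g \in \Ga \text{ pseudo-Anosov} \} \subset \Rb.
$$
The spectrum is \emph{arithmetic} if it lies in $c \cdot \Zb$ for some $c > 0$, and \emph{non-arithmetic} otherwise. Choi and Kim \cite{CK} proved that $\len(\Ga)$ is non-arithmetic for every non-elementary subgroup $\Ga$. This leaves open whether consecutive lengths get close to each other, and even whether two lengths have an irrational ratio. Our main theorem settles both questions, with bounds of the right order.

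\begin{theorem}[Exponential non-arithmeticity] \label{thm:main}
For every non-elementary subgroup $\Ga < \Mod(S)$, there exists $\delta > 0$ such that the following hold for all large $T$:
\begin{enumerate}
\item $\len(\Ga)$ meets the interval $[T, T + e^{-\delta T}]$;
\item $\len(\Ga) \cap [0, T]$ contains at least $e^{\delta T}$ numbers that are linearly independent over $\Qb$.
\end{enumerate}
\end{theorem}

No finiteness assumption is made on $\Ga$. Neither bound can be made superexponential. Indeed, stretch factors are Perron numbers of bounded degree, so even $\Mod(S)$ has only $e^{O(T)}$ lengths below $T$. The exponent must also depend on $\Ga$: for independent pseudo-Anosov $a, b$ and large $n$, ping-pong shows that $\langle a^n, b^n \rangle$ has only $e^{O(T/n)}$ lengths below $T$.

We deduce Theorem \ref{thm:main} from a statement about semigroups, which identifies the only obstruction.

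\begin{theorem}[Dichotomy for semigroups] \label{thm:dichotomy}
Every non-elementary subsemigroup $\Ga \subset \Mod(S)$ satisfies exactly one of the following:
\begin{enumerate}
\item[(a)] $\len(\ga \ga') = \len(\ga) + \len(\ga')$ for all $\ga, \ga' \in \Ga$;
\item[(b)] both conclusions of Theorem \ref{thm:main} hold for $\Ga$.
\end{enumerate}
In case {\rm (a)}, the $\Qb$-span of $\len(\Ga)$ is finite-dimensional.
\end{theorem}

A non-elementary group never satisfies (a), since $\len(g^{-1}) = \len(g)$. A semigroup can, and as a result the theorem of Choi and Kim does not extend to semigroups.

\begin{theorem}[Arithmetic semigroups] \label{thm:example}
The group $\Mod(S)$ has a non-elementary subsemigroup with arithmetic length spectrum if and only if $\dim_{\Cb} \Tc \ge 2$. In that case, there are independent pseudo-Anosov $g_1, g_2 \in \Mod(S)$ and $\la > 1$ such that every positive word of length $m \ge 1$ in $g_1, g_2$ is pseudo-Anosov with stretch factor $\la^m$.
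\end{theorem}

In negative curvature and in Lie groups, the counterparts of these properties have been studied separately:
\begin{enumerate}
\item Non-arithmeticity was proved by Dal'bo \cite{Dalbo} for negatively curved surfaces, by Inkang Kim \cite{Kim} for rank-one symmetric spaces, and by Benoist \cite{Benoist} for Zariski dense subgroups of semisimple Lie groups.
\item Rational independence of lengths in Zariski dense subgroups is due to Prasad--Rapinchuk \cite{PR}; see also Peterzil--Sapire \cite{PS}.
\item Exponentially small gaps follow from a prime orbit theorem with a power saving error term. Such theorems were proved by Naud \cite{Naud} for convex cocompact hyperbolic surfaces, and by Delarue--Monclair--Sanders \cite{DMS} and Chow--Sarkar \cite{CS} for classes of Anosov subgroups. They rest on the method of Dolgopyat \cite{Dolgopyat}.
\end{enumerate}
These results bear on a subgroup of $\Mod(S)$ when it contains a non-elementary subgroup of a Veech group. Dolgopyat's method was also applied to the Teichm\"uller flow with the Masur--Veech measure by Avila--Gou\"ezel--Yoccoz \cite{AGY}. For general non-elementary subgroups, we know of no earlier result in this direction beyond \cite{CK}.

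\begin{remark}
The idea of passing to a semigroup of positive matrices appears in work of Gekhtman \cite{Gekhtman} and in an early version of Gekhtman--Ma \cite{GMa}. As reported in \cite[Remark 1.3]{CK}, that argument contained an error, and it was meant to cover non-elementary semigroups as well. Theorem \ref{thm:example} shows that the statement for semigroups is false, and Theorem \ref{thm:dichotomy} is a corrected form of it. We do not classify the semigroups in case (a), and we do not know whether all of them have arithmetic spectrum.
\end{remark}

\subsection{On the proof}
We regard the intersection number $i(x, y)$ as an infinite matrix, with $x$ in the forward limit set of $\Ga$ and $y$ in the backward one. We localize near a pseudo-Anosov element of $\Ga$ having as many singularities as possible. All nearby pairs $(x,y)$ then lie in one stratum of quadratic differentials, where $i(x, y)$ is bilinear in period coordinates. The matrix therefore has finite rank locally, and the dichotomy is governed by a minimal local rank $r$.

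When $r = 1$, the cross-ratio of Choi and Kim is locally trivial. We adapt their Bottom of Iceberg Lemma and their backward induction to obtain an inequality between cross-ratios on the entire limit sets. By symmetry the inequality is an equality, and this makes $\len$ additive.

When $r \ge 2$, the rows of the matrix span a vector space on which a subsemigroup of $\Ga$ acts by invertible positive maps. A Dolgopyat-type estimate for these maps, which we prove in full, gives the small gaps. Rational independence then follows by counting: a rational subspace of small dimension cannot contain exponentially many logarithms of units of bounded degree.

The semigroups in Theorem \ref{thm:example} come from puncturing a surface at the periodic points of a horseshoe of one pseudo-Anosov map.

\section{Proof of the exponential non-arithmeticity}

\subsection{Pseudo-Anosov dynamics on $\MF$ and $\PMF$}

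We use \cite{FLP} and \cite{FM} as general references. Let $\MF$ be the space of nonzero measured foliations on $S$, let $\PMF$ be its projectivization, and write $[x] \in \PMF$ for the class of $x \in \MF$. For $U \subset \PMF$, we abbreviate $[x] \in U$ to $x \in U$. The intersection number $i(\cdot, \cdot)$ is continuous, $\Mod(S)$-invariant, and homogeneous in each variable, and $i(x,x) = 0$. Let $\|x\|$ be the square root of the extremal length of $x$ at $o$. This function is positive, continuous and homogeneous, and Kerckhoff's formula \cite{Kerckhoff} reads
\begin{equation} \label{eqn:Kerckhoff}
\dist_{\Tc}(o, \ga o) = \log \sup_{x \in \MF} \frac{\|\ga x\|}{\|x\|} \quad \text{for } \ga \in \Mod(S).
\end{equation}

For pseudo-Anosov $g$, choose $g^{\pm} \in \MF$ with $g \cdot g^{\pm} = \la_g^{\pm 1} g^{\pm}$. We need three standard facts; see \cite[Sections 2.1--2.2]{CK}, and in particular \cite[Lemma 2.2]{CK} for (P2).
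\begin{enumerate}
\item[(P1)] $i(x, g^{\pm}) > 0$ unless $[x] = [g^{\pm}]$.
\item[(P2)] Uniformly for $x$ in compact subsets of $\MF \smallsetminus \Rb_{>0} \cdot g^-$,
$$
\la_g^{-n} g^n x \to \frac{i(x, g^-)}{i(g^+, g^-)} \cdot g^+ \quad \text{as } n \to +\infty.
$$
\item[(P3)] The fixed point sets in $\PMF$ of two pseudo-Anosov mapping classes are equal or disjoint. In the second case the two are called \emph{independent}.
\end{enumerate}

For disjoint non-empty open sets $N^+, N^- \subset \PMF$, let $\Sigma(N^+, N^-)$ be the set of $\ga \in \Mod(S)$ such that $\ga(\PMF \smallsetminus N^-) \subset N^+$ and
$$
\|\ga x\| \ge 2 \|x\| \text{ for } x \in N^+, \qquad \|\ga^{-1} y\| \ge 2 \|y\| \text{ for } y \in N^-.
$$
Such $\ga$ satisfies $\ga N^+ \subset N^+$ and $\ga^{-1} N^- \subset N^-$, so $\Sigma(N^+, N^-)$ is a semigroup. We record the usual ping-pong argument in the form we need.

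\begin{lemma} \label{lem:pingpong}
The following hold.
\begin{enumerate}
\item Every $\ga \in \Sigma(N^+, N^-)$ is pseudo-Anosov, with $\ga^{\pm} \in N^{\pm}$.
\item Let $g$ be pseudo-Anosov, and let $f, k, f' \in \Mod(S)$ satisfy $k[g^+] \neq [g^-]$ and $f[g^+] \neq f'^{-1}[g^-]$. Set $\ga_n := f g^n k g^n f'$. If $f g^+ \in N^+$ and $f'^{-1} g^- \in N^-$, then $\ga_n \in \Sigma(N^+, N^-)$ for all large $n$. In particular, $\ga_n$ is pseudo-Anosov for large $n$, and
$$
([\ga_n^+], [\ga_n^-]) \to (f[g^+], f'^{-1}[g^-]).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A point of $\PMF$ fixed by a positive power of $\ga$ lies in $N^+ \cup N^-$. That power expands the transverse measure if the point is in $N^+$, and contracts it if the point is in $N^-$. Hence no power of $\ga$ fixes a simple closed curve, so $\ga$ is pseudo-Anosov. The same observation locates $\ga^{\pm}$.

(2) Apply (P2) twice. On the compact set $\{ x : \|x\| = 1, \ x \notin N^- \}$, the maps $x \mapsto \la_g^{-2n} \ga_n x$ converge uniformly to $x \mapsto c(x) \cdot f g^+$, where $c$ is continuous and positive. This gives the two conditions on $\ga_n$ for large $n$. The condition on $\ga_n^{-1}$ follows in the same way. For the last assertion, shrink $N^{\pm}$.
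\end{proof}

\subsection{Linear coordinates near an axis}

A pair $(x, y) \in \MF^2$ \emph{fills} if $i(x, z) + i(y, z) > 0$ for all $z \in \MF$, which is an open condition. A filling pair consists of the vertical and horizontal foliations of a unique integrable holomorphic quadratic differential $q(x, y)$ over $\Tc$, and the area of $q(x,y)$ is $i(x, y)$. The map $q$ is a homeomorphism from the filling pairs onto the bundle of nonzero quadratic differentials (\cite{HM}, \cite{GM}).

A \emph{singular point} of $q(x, y)$ is a zero or a puncture, and $s(x, y)$ denotes the number of singular points. The function $s$ is bounded and $\Mod(S)$-invariant, and it depends only on $([x], [y])$. Under a small perturbation, a singular point can split but cannot disappear. Thus $s$ is lower semicontinuous, and a nearby differential with the same value of $s$ lies in the same stratum.

We also use Mirzakhani's convexity theorem: for a train track $\tau$ and $z \in \MF$, the intersection number with $z$ is a convex function on the cone of transverse measures on $\tau$ (\cite[Theorem A.1]{Mirzakhani}; see also \cite[Theorem 4.1]{AH} and \cite[Proposition 4.5]{Oertel}).

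\begin{lemma} \label{lem:chart}
Let $\ga$ be pseudo-Anosov. There exist finite-dimensional real vector spaces $H, H'$ with a bilinear pairing $\langle \cdot, \cdot \rangle$, open convex cones $O \subset H$ and $O' \subset H'$, and $\Rb_{>0}$-equivariant topological embeddings $F : O \to \MF$ and $F' : O' \to \MF$ with the following properties.
\begin{enumerate}
\item $i(F(X), F'(Y)) = \langle X, Y \rangle$ for all $X \in O$ and $Y \in O'$.
\item There are disjoint open neighborhoods $N^{\pm}$ of $[\ga^{\pm}]$ such that every pair $(x, y) \in N^+ \times N^-$ fills, and lies in $F(O) \times F'(O')$ if $s(x, y) \le s(\ga^+, \ga^-)$.
\item Write $\ga^+ = F(X_0)$. There are $A \in \GL(H)$ and an open cone $O_1 \subset O \cap A^{-1} O$ containing $X_0$ such that $A X_0 = \la_{\ga} X_0$ and $\ga F(X) = F(AX)$ for $X \in O_1$.
\item For every $z \in \MF$, the function $i(F(\cdot), z)$ is convex on $O$.
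\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate $q_0 := q(\ga^+, \ga^-)$ by saddle connections, with the singular points as vertices. Since $\ga$ is pseudo-Anosov, no edge is horizontal or vertical. Let $H$ be the space of real weights on the edges such that, in each triangle, the weight of the edge that is widest in $q_0$ is the sum of the other two. Define $H'$ in the same way using heights. The widths and heights of the edges in $q_0$ give $X_0 \in H$ and $Y_0 \in H'$.

For $(X, Y)$ near $(X_0, Y_0)$, deform the triangles to have widths $X$ and heights $Y$. This parametrizes a neighborhood of $q_0$ in its stratum homeomorphically: $X$ and $Y$ are the real and imaginary parts of the period coordinates (\cite{Veech}, \cite{MS}). The construction commutes with rescaling $X$ and $Y$, so we may take the domain to be a product $O \times O'$ of narrow open convex cones.

The vertical foliation of the deformed surface depends only on $X$. It is the foliation $F(X)$ given by the weights $X$ on the train track dual to the triangulation, so (4) follows from the convexity theorem. Likewise, the horizontal foliation $F'(Y)$ depends only on $Y$. Since $q$ is a homeomorphism, $F$ and $F'$ are embeddings. The area of each triangle is bilinear in $(X, Y)$, which gives (1). Property (2) follows from the discussion of $s$ above.

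For (3), consider the map $q(x, y) \mapsto q(\la_{\ga}^{-1} \ga x, \la_{\ga} \ga y)$. It fixes $q_0$, and it is a change of marking followed by the Teichm\"uller flow. Both operations act linearly on periods without mixing real and imaginary parts. Near $q_0$ the map therefore has the form $(X, Y) \mapsto (A_1 X, A_2 Y)$, where $A_1, A_2$ are invertible linear maps and $A_1 X_0 = X_0$. Take $A := \la_{\ga} A_1$.
\end{proof}

\subsection{Limit sets and generic elements} \label{subsec:limit}

From now on, $\Ga \subset \Mod(S)$ is a non-elementary subsemigroup and $\Ga_1 := \Ga \cup \{ \operatorname{id} \}$.

\begin{definition}[Generic elements]
Let $s_{\Ga}$ be the maximum of $s(\ga^+, \ga^-)$ over pseudo-Anosov $\ga \in \Ga$. A pseudo-Anosov element of $\Ga$ is \emph{generic} if it attains this maximum.
\end{definition}

Fix a generic $g \in \Ga$. By (P3), some pseudo-Anosov $b \in \Ga$ is independent of $g$. Replacing $b$ by a power, we arrange that $b[g^+] \notin \{ [g^+], [g^-] \}$. The forward and backward limit sets are
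$$
\La^+ := \overline{ \{ f[g^+] : f \in \Ga_1 \} } \quad \text{and} \quad \La^- := \overline{ \{ f^{-1}[g^-] : f \in \Ga_1 \} }.
$$
For $\ga \in \Ga$, we have $\ga \La^+ \subset \La^+$ and $\ga^{-1} \La^- \subset \La^-$. Each limit set has more than one point, so (P2) gives $\ga^{\pm} \in \La^{\pm}$ for every pseudo-Anosov $\ga \in \Ga$.

\begin{lemma} \label{lem:generic}
The following hold.
\begin{enumerate}
\item Every filling pair $(x, y) \in \La^+ \times \La^-$ satisfies $s(x, y) \le s_{\Ga}$.
\item Let $f, f' \in \Ga_1$ with $f[g^+] \neq f'^{-1}[g^-]$. A pseudo-Anosov $\ga \in \Ga$ is generic whenever $([\ga^+], [\ga^-])$ is close enough to $(f[g^+], f'^{-1}[g^-])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $[x] \neq [y]$, Lemma \ref{lem:pingpong}(2) with $k = \operatorname{id}$ shows that $([x], [y])$ is a limit of pairs $([\ga^+], [\ga^-])$ with $\ga \in \Ga$ pseudo-Anosov. Now use lower semicontinuity.

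(2) The pair $(f g^+, f'^{-1} g^-)$ fills by (P1). By invariance,
$$
s(f g^+, f'^{-1} g^-) = s(g^n f' f g^+, g^-) \quad \text{for all } n.
$$
As $g^n f' f [g^+] \to [g^+]$, this number is at least $s(g^+, g^-) = s_{\Ga}$. A second use of lower semicontinuity finishes the proof.
\end{proof}

The next lemma adapts the Bottom of Iceberg Lemma \cite[Lemma 2.4]{CK}, together with the backward induction that follows it there. Choi and Kim treat the case $x = y$ and reach a contradiction. For two different points, the same idea gives an inequality.

\begin{lemma} \label{lem:iceberg}
Let $\ga \in \Ga$ be generic, and let $x \in \La^+$ and $y \in \La^-$ with $[x] \neq [\ga^-]$ and $[y] \neq [\ga^+]$. If $i(\ga^n x, y) = C \la_{\ga}^n$ for a constant $C$ and all large $n$, then $i(x, y) \ge C$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:chart} to $\ga$. By Lemma \ref{lem:generic}(1) and Lemma \ref{lem:chart}(2), we have $\ga^n x \in F(O)$ and $\ga^{-n} y \in F'(O')$ for all large $n$. The direction of $F^{-1}(\ga^n x)$ converges to that of $X_0$. Choose $k$ so that $F^{-1}(\ga^n x) \in O_1$ for all $n \ge k$, and set $v := F^{-1}(\ga^k x)$. Then $F(A^n v) = \ga^{k + n} x$ for all $n \ge 0$. Hence the convex function $\Phi := i(F(\cdot), \ga^k y)$ on $O$ satisfies
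$$
\Phi(A^n v) = i(\ga^n x, y) \quad \text{for all } n \ge 0.
$$

Choose $m \ge 1$ and $Y \in O'$ with $\ga^{k - m} y = F'(Y)$. For $X$ in a narrow open cone around $X_0$, the vectors $A^{-1} X, \dots, A^{-m} X$ lie in $O_1$, and so
$$
\Phi(X) = i(\ga^{-m} F(X), F'(Y)) = \langle A^{-m} X, Y \rangle.
$$
Let $L$ be the linear form $\langle A^{-m} (\cdot), Y \rangle$ on $H$. The function $\Phi - L$ is convex and vanishes on an open set. Therefore $\Phi \ge L$ on all of $O$.

The sequence $a_n := L(A^n v) - C \la_{\ga}^n$ vanishes for large $n$. Since $\la_{\ga}$ is an eigenvalue of $A$, this sequence satisfies the linear recurrence given by the characteristic polynomial of $A$. The constant term of that polynomial is nonzero, so the recurrence can be solved backwards, and $a_0 = 0$. Thus $i(x, y) = \Phi(v) \ge L(v) = C$.
\end{proof}

\subsection{Cross-ratios and the rank of the intersection pairing} \label{subsec:rank}

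\begin{definition}[Rank]
For $U, U' \subset \PMF$, let $\rk(U, U')$ be the dimension of the span of the functions $i(x, \cdot)$, $x \in U$, on the set $\{ y \in \MF : y \in U' \}$.
\end{definition}

If $i > 0$ on $U \times U'$, then the rank is one exactly when the cross-ratio
$$
[x, x', y, y'] = \frac{i(x, y') \, i(x', y)}{i(x, y) \, i(x', y')}
$$
of \cite{CK} equals $1$ for all $x, x' \in U$ and $y, y' \in U'$.

Let $N^{\pm}$ be the neighborhoods that Lemma \ref{lem:chart} provides for $g$, and set
$$
U^{\pm} := N^{\pm} \cap \La^{\pm} \quad \text{and} \quad \Sigma := \Ga \cap \Sigma(N^+, N^-).
$$
The semigroup $\Sigma$ contains large even powers of $g$. Each $\ga \in \Sigma$ satisfies $\ga U^+ \subset U^+$ and $\ga^{-1} U^- \subset U^-$. By Lemma \ref{lem:generic}(1) and Lemma \ref{lem:chart}, we have $U^+ \times U^- \subset F(O) \times F'(O')$, so $\rk(U^+, U^-)$ is finite. Hence
$$
r := \min_{\ga \in \Sigma} \ \rk(\ga U^+, U^-)
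$$
is a positive integer. We fix $h \in \Sigma$ attaining the minimum.

\begin{proposition} \label{prop:rankone}
Suppose $r = 1$. Then $\La^+ \cap \La^- = \emptyset$,
\begin{equation} \label{eqn:product}
i(x, y) \, i(x', y') = i(x, y') \, i(x', y) \quad \text{for all } x, x' \in \La^+ \text{ and } y, y' \in \La^-,
\end{equation}
and $\len(\ga \ga') = \len(\ga) + \len(\ga')$ for all $\ga, \ga' \in \Ga$.
\end{proposition}

\begin{proof}
Let $f, f' \in \Ga_1$ with $f[g^+] \neq f'^{-1}[g^-]$, and set $\ga_n := f g^n h g^n f'$. Note that $h[g^+] \neq [g^-]$, as $h g^+ \in N^+$. By Lemmas \ref{lem:pingpong} and \ref{lem:generic}, $\ga_n$ is generic for large $n$, and its fixed points converge to $f[g^+]$ and $f'^{-1}[g^-]$. By (P2), we also have
$$
g^n f' \ga_n^+ \in N^+ \quad \text{and} \quad (f g^n)^{-1} \ga_n^- \in N^- \quad \text{for large } n.
$$
Fix such $n$ and write $\ga := \ga_n$. Since $\rk(h U^+, U^-) = 1$, the pairing
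$$
(u, w) \mapsto i(\ga u, w) = i\big( h \cdot g^n f' u, \ (f g^n)^{-1} w \big)
$$
has rank one for $u \in \La^+$ near $[\ga^+]$ and $w \in \La^-$ near $[\ga^-]$.

Let $x \in \La^+$ and $y \in \La^-$ with $[x] \neq [\ga^-]$ and $[y] \neq [\ga^+]$. For large $k$ and $l$, the minor of this pairing with $u \in \{ \ga^k x, \ga^+ \}$ and $w \in \{ \ga^{-l} y, \ga^- \}$ vanishes. This says that
$$
i(\ga^{k + l + 1} x, y) = \la_{\ga}^{k + l + 1} \cdot \frac{i(x, \ga^-) \, i(\ga^+, y)}{i(\ga^+, \ga^-)}.
$$
Lemma \ref{lem:iceberg} now gives
$$
i(x, y) \, i(\ga^+, \ga^-) \ge i(x, \ga^-) \, i(\ga^+, y).
$$
This also holds when $[x] = [\ga^-]$ or $[y] = [\ga^+]$, because the right side is then zero. Letting $n \to +\infty$ and then varying $f$ and $f'$, we obtain
\begin{equation} \label{eqn:inequality}
i(x, y) \, i(x', y') \ge i(x, y') \, i(x', y)
\end{equation}
for all $x, x' \in \La^+$ and $y, y' \in \La^-$ with $[x'] \neq [y']$.

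Suppose $z \in \La^+ \cap \La^-$. Take $x = y = z$, and let $(x', y')$ be one of $(g^+, g^-)$ and $(b^+, b^-)$ that avoids $[z]$. Then \eqref{eqn:inequality} contradicts (P1). So the limit sets are disjoint, and \eqref{eqn:inequality} holds for all quadruples. Exchanging $x$ and $x'$ reverses the inequality, which proves \eqref{eqn:product}.

By \eqref{eqn:product}, we have $i(x, y) = \alpha(x) \beta(y)$ on $\La^+ \times \La^-$, where $\alpha(x) := i(x, g^-)$ and $\beta(y) := i(g^+, y) / i(g^+, g^-)$ are positive. For any $\ga \in \Ga$, invariance of $i$ gives
$$
\frac{\alpha(\ga x)}{\alpha(x)} = \frac{\beta(\ga^{-1} y)}{\beta(y)}.
$$
Both sides therefore equal a number $\mu(\ga) > 0$ that depends only on $\ga$. It follows that $\mu(\ga \ga') = \mu(\ga) \mu(\ga')$, and that $i(\ga x, y) = \mu(\ga) \, i(x, y)$ on $\La^+ \times \La^-$.

It remains to show that $\len = \log \mu$. By (P1) and the compactness of $\PMF$,
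$$
\|z\| \asymp i(z, g^-) + i(z, b^-) \asymp i(g^+, z) + i(b^+, z) \quad \text{and} \quad i(z, z') \ll \|z\| \|z'\|
$$
uniformly in $z, z' \in \MF$. Hence, uniformly in $\ga \in \Ga$ and $z \in \MF$,
$$
\|\ga z\| \ll \|z\| \sum_{y \in \{ g^-, b^- \}} \|\ga^{-1} y\| \ll \|z\| \sum_{x \in \{ g^+, b^+ \}} \sum_{y \in \{ g^-, b^- \}} i(\ga x, y) \ll \mu(\ga) \|z\|.
$$
In the other direction, $\|\ga g^+\| \gg i(\ga g^+, g^-) \gg \mu(\ga)$. By \eqref{eqn:Kerckhoff}, we get $\dist_{\Tc}(o, \ga o) = \log \mu(\ga) + O(1)$. Applying this to the powers of $\ga$ gives $\len(\ga) = \log \mu(\ga)$.
\end{proof}

When $r \ge 2$, we pass to matrices. Let $V$ be a real vector space of dimension $r$, and let $\Cc \subset V$ be a closed convex cone with non-empty interior that contains no line. By the Perron--Frobenius theorem, a linear map sending $\Cc \smallsetminus \{0\}$ into $\inte \Cc$ has an eigenvector in $\inte \Cc$ and an eigenform positive on $\Cc \smallsetminus \{0\}$. Both are unique up to scale, and their eigenvalue is the spectral radius. We call them \emph{leading}.

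\begin{definition}[Spanning tuples] \label{def:spanning}
A tuple $B_1, \dots, B_r \in \GL(V)$ is \emph{spanning} if, for some cone $\Cc$ as above,
\begin{enumerate}
\item each $B_j$ maps $\Cc \smallsetminus \{0\}$ into $\inte \Cc$;
\item the leading eigenvectors of $B_1, \dots, B_r$ span $V$;
\item the forms $\ell B_1, \dots, \ell B_r$ span $V^*$, where $\ell$ is the leading eigenform of $B_1$.
\end{enumerate}
For a word $w = j_1 \cdots j_n$ in $\{1, \dots, r\}$, we write $B_w := B_{j_1} \cdots B_{j_n}$, and $\la(w)$ for its spectral radius.
\end{definition}

\begin{proposition} \label{prop:ranktwo}
Suppose $r \ge 2$. Then there is a spanning tuple $B_1, \dots, B_r$ such that $\log \la(w) \in \len(\Ga)$ for every non-empty word $w$.
\end{proposition}

\begin{proof}
Let $V$ be the span of the functions $i(x, \cdot)$, $x \in h U^+$, on $\{ y \in \MF : y \in U^- \}$. Then $\dim V = r$. For $\ga$ in the semigroup $h \Sigma$ and $\varphi \in V$, define $(B_{\ga} \varphi)(y) := \varphi(\ga^{-1} y)$. We have $B_{\ga} \, i(x, \cdot) = i(\ga x, \cdot)$ and $\ga h U^+ \subset h U^+$, so this is a linear action of $h \Sigma$ on $V$. The image of $B_{\ga}$ has dimension $\rk(\ga h U^+, U^-) \ge r$. Hence $B_{\ga}$ is invertible.

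Each such $\ga$ is pseudo-Anosov with $\ga^{\pm} \in N^{\pm}$. By (P1) and (P2), $\la_{\ga}^{-n} i(\ga^n x, y)$ has a positive limit for all $x \in h U^+$ and $y \in U^-$. So $\la_{\ga}^{-n} B_{\ga}^n$ converges to a nonzero operator, and the spectral radius of $B_{\ga}$ is $\la_{\ga}$. It therefore suffices to find a spanning tuple among the $B_{\ga}$.

The orbits defining $\La^{\pm}$ are dense in $U^{\pm}$. We can thus choose $f_j, f_j' \in \Ga_1$ for $1 \le j \le r$, with $f_j g^+ \in U^+$ and $y_j := f_j'^{-1} g^- \in U^-$, so that the matrix $\big( i(h f_j g^+, y_k) \big)_{j, k}$ is invertible. The vectors $v_j := i(h f_j g^+, \cdot)$ then form a basis of $V$, and the evaluations $\ell_k$ at $y_k$ form a basis of $V^*$. Moreover, $\ell_k(v_j) > 0$ for all $j, k$. Let $\Cc$ be the convex cone generated by closed balls around the $v_j$, small enough that every $\ell_k$ is positive on $\Cc \smallsetminus \{0\}$.

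By Lemma \ref{lem:pingpong}, $\ga_j := h f_j g^{2n} f_j'$ belongs to $h \Sigma$ for large $n$. Set $B_j := B_{\ga_j}$. By (P2),
$$
\la_g^{-2n} B_j \to \frac{\ell_j(\cdot)}{i(g^+, g^-)} \, v_j \quad \text{as } n \to +\infty.
$$
For large $n$, the map $B_j$ therefore sends $\Cc \smallsetminus \{0\}$ into an arbitrarily narrow cone around $v_j$. This gives conditions (1) and (2) of Definition \ref{def:spanning}. Since $v_j \in \inte \Cc$, the number $\ell(v_j)$ is bounded away from zero over all unit forms $\ell$ that are non-negative on $\Cc$. Hence the direction of $\ell B_j$ tends to that of $\ell_j$ uniformly in such $\ell$, which gives condition (3).
\end{proof}

\subsection{Products of positive matrices}

This subsection does not involve surfaces. Its goal is the following.

\begin{proposition} \label{prop:gaps}
Let $B_1, \dots, B_r$ be a spanning tuple with $r \ge 2$ and $\la(1) > 1$. Then there exists $\delta > 0$ such that, for every large $T$, some word $w$ satisfies $|\log \la(w) - T| \le e^{-\delta T}$.
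\end{proposition}

Let $\Delta := \{ x \in \Cc : \ell(x) = 1 \}$, and let $v \in \Delta$ be the leading eigenvector of $B_1$. For a word $w$ and $x \in \Delta$, set
$$
w \cdot x := \frac{B_w x}{\ell(B_w x)} \quad \text{and} \quad \sigma(w, x) := \log \ell(B_w x).
$$
Then $\sigma(w u, x) = \sigma(w, u \cdot x) + \sigma(u, x)$, and $\sigma(1, \cdot)$ is the constant $\log \la(1)$. On $\Delta \cap \inte \Cc$ we use the Hilbert metric
$$
\dist_{\Cc}(x, x') := \sup_{\xi, \xi'} \ \log \frac{\xi(x) \xi'(x')}{\xi(x') \xi'(x)},
$$
where $\xi, \xi'$ range over the nonzero linear forms that are non-negative on $\Cc$. By definition, each $\sigma(w, \cdot)$ is $1$-Lipschitz. By Birkhoff's theorem \cite{Birkhoff}, there is $\rho \in (0, 1)$ such that each letter acts as a $\rho$-contraction.

Let $\Omega := \{1, \dots, r\}^{\Nb}$, with the uniform Bernoulli measure $\nu$. Define $\pi(\omega) := \lim_n \omega_1 \cdots \omega_n \cdot v$ and $K := \pi(\Omega)$. The set $K$ is a compact subset of $\inte \Cc$. It contains the leading eigenvectors of the $B_j$, so it spans $V$. Let $D(w)$ be the $\dist_{\Cc}$-diameter of $w \cdot K$.

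\begin{lemma} \label{lem:distortion}
There are constants $\kappa, c \in (0, 1]$ and $C_0 > 0$ such that, for all words $u, w$ and letters $j$,
\begin{equation} \label{eqn:distortion}
D(u w) \le \rho^{|u|} D(w), \quad D(w j) \ge \kappa D(w) > 0, \quad D(w u) \le C_0 \rho^{|u|} D(w),
\end{equation}
and for all $x, x' \in K$,
\begin{equation} \label{eqn:nonintegrable}
\max_{1 \le j \le r} |\sigma(j, x) - \sigma(j, x')| \ge c \dist_{\Cc}(x, x').
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is the contraction property. Fix a Euclidean norm on $V$. On $\Cc$ this norm is comparable to $\ell$, and $\Cc$ contains a ball of fixed radius around each point of $K$. Hence $\ell(B_w x) \asymp \|B_w\|$ uniformly in $w$ and $x \in K$. By the cocycle identity, $\|B_{wu}\| \asymp \|B_w\| \|B_u\|$.

For $x, x' \in K$, we have $\dist_{\Cc}(x, x') \asymp |x - x'| \asymp |x \wedge x'|$. Since $K$ spans $V$, these vectors $x \wedge x'$ span $\wedge^2 V$. Therefore
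$$
D(w) \asymp \frac{\| \wedge^2 B_w \|}{\|B_w\|^2}.
$$
As $B_j$ is invertible, the second inequality follows. We also get $D(w u) \ll D(w) D(u)$, which gives the third.

Finally, the forms $\ell B_j$ are a basis of $V^*$ and are positive on the compact set $\Delta$. So $x \mapsto (\sigma(j, x))_j$ is bi-Lipschitz on $\Delta$ for the Euclidean norm, and \eqref{eqn:nonintegrable} follows.
\end{proof}

The next estimate is proved by Dolgopyat's method \cite{Dolgopyat}. As in Dyatlov--Jin \cite{DJ}, we run the method on a tree. Here the tree is metrized by $D$, so the action on $\Delta$ need not be conformal. We write $\ii = \sqrt{-1}$ and $t_0 := 2 \pi / \log \la(1)$.

\begin{lemma} \label{lem:Dolgopyat}
There exist $N \in \Nb$, $C > 1$ and $\beta \in (0, 1)$ such that
$$
\bigg| r^{-Nn} \sum_{|w| = Nn} e^{\ii t \sigma(w, v)} \bigg| \le C (t / t_0)^C \beta^n \quad \text{for all } t \ge t_0 \text{ and } n \in \Nb.
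$$
\end{lemma}

\begin{proof}
For distinct $\omega, \omega' \in \Omega$ with longest common prefix $w$, set $\dist(\omega, \omega') := D(w)$. This is an ultrametric, and $\dist_{\Cc}(\pi \omega, \pi \omega') \le \dist(\omega, \omega')$. For each $R > 0$, the closed balls of radius $R$, which we call $R$-balls, are cylinders and partition $\Omega$.

We first choose constants that do not depend on $t$. Set $\theta := c \kappa / 4$, and fix $\eps \in (0, 1]$ with $\eps / t_0 < D(\emptyset)$. Choose $N, N_0 \in \Nb$ with $\rho^N \le \theta / 64$ and $C_0 \rho^{N_0} \le \theta$. Set
$$
\eta_1 := \theta \eps / 32, \quad \eta := r^{-N} \eta_1^2, \quad p := r^{-N_0}.
$$
Now fix $t \ge t_0$, and let $R := \eps / t$.

\medskip
\noindent\textbf{Step 1: two small balls in each $R$-ball.}
Let $Q$ be an $R$-ball. It is the cylinder of a non-empty word $w$ with $D(w) \le R$, such that $D > R$ on all proper prefixes of $w$. By \eqref{eqn:distortion}, $D(w) > \kappa R$. By \eqref{eqn:nonintegrable}, there are a letter $j$ and two points of $Q$ at which the values of $\sigma(j, \pi(\cdot))$ differ by at least $4 \theta R$. Let $E, E' \subset Q$ be the $\theta R$-balls around these points. Since $\sigma(j, \cdot)$ is $1$-Lipschitz,
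\begin{equation} \label{eqn:phase}
2 \theta \eps \le t \, |\sigma(j, \pi \omega) - \sigma(j, \pi \omega')| \le 1 \quad \text{for all } \omega \in E \text{ and } \omega' \in E'.
\end{equation}
By the last inequality in \eqref{eqn:distortion}, both $E$ and $E'$ have measure at least $p \, \nu(Q)$.

\medskip
\noindent\textbf{Step 2: the transfer operator.}
For $\varphi : \Omega \to \Cb$, set
$$
\Lc \varphi(\omega) := r^{-N} \sum_{|a| = N} e^{\ii t \sigma(a, \pi \omega)} \varphi(a \omega).
$$
Say that $\psi : \Omega \to \Rb_{>0}$ \emph{controls} $\varphi$ if $\psi$ is constant on $\theta R$-balls, $|\varphi| \le \psi$, and
$$
|\varphi(\omega) - \varphi(\omega')| \le 4 t \, \psi(\omega) \dist(\omega, \omega') \quad \text{whenever } \dist(\omega, \omega') \le \theta R.
$$
Suppose $\psi$ controls $\varphi$, and set $\psi_*(\omega) := \big( r^{-N} \sum_{|a| = N} \psi(a \omega)^2 \big)^{1/2}$. Then $|\Lc \varphi| \le \psi_*$ and $\int \psi_*^2 \, d\nu = \int \psi^2 \, d\nu$. If $\dist(\omega, \omega') \le R$ and $|a| = N$, then $\dist(a \omega, a \omega') \le \rho^N \dist(\omega, \omega') \le \theta R$. Hence $\psi_*$ is constant on $R$-balls, and for such $\omega, \omega'$,
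\begin{equation} \label{eqn:LY}
|\Lc \varphi(\omega) - \Lc \varphi(\omega')| \le (1 + 4 \rho^N) \, t \, \psi_*(\omega) \dist(\omega, \omega') \le 2 t \, \psi_*(\omega) \dist(\omega, \omega').
\end{equation}

\begin{claim*}
For each $R$-ball $Q$, the bound $|\Lc \varphi|^2 \le (1 - \eta) \psi_*^2$ holds throughout $E$ or throughout $E'$.
\end{claim*}

To prove this, rescale so that $\psi_* = 1$ on $Q$. Suppose there are $\omega \in E$ and $\omega' \in E'$ such that $z := \Lc \varphi(\omega)$ and $z' := \Lc \varphi(\omega')$ satisfy $|z|^2, |z'|^2 > 1 - \eta$. The number $z$ is the average of the numbers $z_a := e^{\ii t \sigma(a, \pi \omega)} \varphi(a \omega)$, so
$$
r^{-N} \sum_{|a| = N} \Big( \big( \psi(a \omega)^2 - |z_a|^2 \big) + |z_a - z|^2 \Big) = 1 - |z|^2 < \eta.
$$
All terms are non-negative. Thus, for every $a$, we have $|z_a - z| \le \eta_1$ and $\psi(a \omega)^2 \le |z_a|^2 + \eta_1^2 \le 4$. In the same way, the numbers $z_a'$ defined by $\omega'$ satisfy $|z_a' - z'| \le \eta_1$.

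Set $\alpha_a := t \big( \sigma(a, \pi \omega') - \sigma(a, \pi \omega) \big)$. Then
$$
|z_a' - e^{\ii \alpha_a} z_a| = |\varphi(a \omega') - \varphi(a \omega)| \le 8 \rho^N \eps,
$$
and hence
$$
|z' - e^{\ii \alpha_a} z| \le 8 \rho^N \eps + 2 \eta_1 \le \tfrac{3}{16} \theta \eps \quad \text{for every } a.
$$
For $a = 1^N$, we have $\alpha_a = 0$. For $a = 1^{N - 1} j$, the number $\alpha := \alpha_a$ satisfies $2 \theta \eps \le |\alpha| \le 1$ by \eqref{eqn:phase}. Comparing these two words gives $|z| \, |e^{\ii \alpha} - 1| \le \frac{3}{8} \theta \eps$. But $|z| \ge 1/2$ and $|e^{\ii \alpha} - 1| \ge |\alpha| / 2 \ge \theta \eps$. This contradiction proves the claim.

\medskip
\noindent\textbf{Step 3: iteration.}
In each $R$-ball, select one of $E, E'$ as in the claim. Let $\psi'$ equal $\sqrt{1 - \eta} \, \psi_*$ on the selected balls and $\psi_*$ elsewhere. Since $\psi' \ge \psi_* / 2$, the claim and \eqref{eqn:LY} show that $\psi'$ controls $\Lc \varphi$. By Step 1,
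$$
\int \psi'^2 \, d\nu \le (1 - p \eta) \int \psi^2 \, d\nu.
$$
The constant function $1$ controls itself. By induction, $\Lc^n 1$ is controlled by some $\psi_n$ with $\int \psi_n^2 \, d\nu \le (1 - p \eta)^n$.

Every $\theta R$-ball contains a cylinder of length $k$ as soon as $\rho^k D(\emptyset) \le \theta \eps / t$. So it has measure at least $C^{-1} (t / t_0)^{-C}$, for some $C > 1$ independent of $t$. As $\psi_n$ is constant on these balls,
$$
|\Lc^n 1|^2 \le \psi_n^2 \le C (t / t_0)^C (1 - p \eta)^n \quad \text{on } \Omega.
$$
The sum in the statement is the value of $\Lc^n 1$ at $111\cdots$, so we may take $\beta := \sqrt{1 - p\eta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gaps}]
Consider the points $\sigma(w, v)$, $|w| = Nn$, on the circle $\Rb / (\log \la(1)) \Zb$. The Erd\H{o}s--Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{KN} bounds their discrepancy by a constant times $1/J + \sum_{k = 1}^J |c_k| / k$ for any $J \in \Nb$, where $c_k$ is the $k$-th Fourier coefficient of their distribution. By Lemma \ref{lem:Dolgopyat} with $t = k t_0$, this is $O(1/J + J^C \beta^n)$. Set $\beta_1 := \beta^{1/(C + 1)}$ and $J := \lceil \beta_1^{-n} \rceil$. We find that every point of the circle is within $O(\beta_1^n)$ of one of our points.

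Let $M_0$ be the maximum of $|\sigma(j, x)|$ over letters $j$ and $x \in \Delta$. Given large $T$, let $n := \lfloor T / (2 N M_0) \rfloor$. There are a word $w$ of length $Nn$ and $m \in \Zb$ such that
$$
m \log \la(1) + \sigma(w, v) = T + O(\beta_1^n).
$$
Since $|\sigma(w, v)| \le T/2$, we have $m \ge T / (3 \log \la(1))$. The leading eigenvector $x \in \Delta$ of $B_1^m B_w$ lies in $1^m \cdot K$, as does $v$. Hence $\dist_{\Cc}(x, v) \le \rho^m D(\emptyset)$, and
$$
\log \la(1^m w) = \sigma(1^m w, x) = m \log \la(1) + \sigma(w, x) = T + O(\beta_1^n + \rho^m).
$$
Both $n$ and $m$ are at least a fixed positive multiple of $T$, and the proposition follows.
\end{proof}

\subsection{Multiplicative relations among stretch factors}

There is $d = d(S)$ such that every stretch factor $\la$ on $S$ is an algebraic unit of degree at most $d$, all of whose Galois conjugates have modulus in $[\la^{-1}, \la]$ (\cite{FLP}, \cite{Fried}).

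Let $\Uc$ be the group of all algebraic units tensored with $\Qb$. We view it as a $\Qb$-vector space on which $G := \Gal(\overline{\Qb} / \Qb)$ acts with finite orbits. For a number field $\mathsf{K}$, let $\Uc_{\mathsf{K}}$ be the subspace spanned by the units of $\mathsf{K}$. By Dirichlet's unit theorem, $\dim \Uc_{\mathsf{K}} \le [\mathsf{K} : \Qb]$. Taking norms shows that $\Uc_{\mathsf{K}}$ is the fixed space of $\Gal(\overline{\Qb} / \mathsf{K})$. The only positive real root of unity is $1$, so stretch factors satisfy the same $\Qb$-linear relations in $\Uc$ as their logarithms do in $\Rb$.

\begin{lemma} \label{lem:counting}
There is $M = M(S)$ with the following property. If $T \ge 2$ and a subset of $\len(\Mod(S)) \cap [0, T]$ spans a $\Qb$-vector space of dimension $k$, then the subset has at most $(kT)^M$ elements.
\end{lemma}

\begin{proof}
Send a unit $u$ to the function $\tau \mapsto \log |\tau u|$ on $G$, and use the supremum norm. This extends linearly to $\Uc$, and a stretch factor $\la$ has norm $\log \la$. The ratio of two distinct stretch factors is a unit of degree at most $d^2$ that is not a root of unity. By the theorems of Kronecker and Northcott, its norm is at least some $c_0 = c_0(d) > 0$. Comparing volumes, we see that an $m$-dimensional subspace of $\Uc$ contains at most $(1 + 2T / c_0)^m$ stretch factors $\la \le e^T$.

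Choose a basis $\log \la_1, \dots, \log \la_k$ from the given subset, and let $\log \la$ be any element of the subset. Let $\mathsf{K}_j$ and $\mathsf{K}$ be the Galois closures of $\Qb(\la_j)$ and $\Qb(\la)$. Their degrees are at most $d!$. Let $P : \Uc \to \Uc_{\mathsf{K}}$ be the projection given by averaging over $\Gal(\overline{\Qb} / \mathsf{K})$. Each $\Uc_{\mathsf{K}_j}$ is $G$-invariant, so $P \la_j \in \Uc_{\mathsf{K}_j} \cap \Uc_{\mathsf{K}}$.

The vector $\la = P \la$ lies in the span of the $P \la_j$. Since $\dim \Uc_{\mathsf{K}} \le d!$, it lies in the span of at most $d!$ of them. Thus $\la$ belongs to a sum of at most $d!$ of the spaces $\Uc_{\mathsf{K}_j}$. There are at most $k^{d!}$ such sums, and each has dimension at most $(d!)^2$. So the subset has at most $k^{d!} (1 + 2T / c_0)^{(d!)^2}$ elements.
\end{proof}

\begin{lemma} \label{lem:finite}
If $\len$ is additive on $\Ga$, then the $\Qb$-span of $\len(\Ga)$ has dimension at most $d^2$.
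\end{lemma}

\begin{proof}
Let $g, b$ be as in Section \ref{subsec:limit}. Given $\ga \in \Ga$, choose $f \in \{ \operatorname{id}, b \}$ with $\ga f [g^+] \neq [g^-]$. By Lemma \ref{lem:pingpong}, both $\ga f g^{2n}$ and $f g^{2n}$ are pseudo-Anosov for large $n$. By additivity, $e^{\len(\ga)}$ is the ratio of their stretch factors, so it has degree at most $d^2$.

Let $W \subset \Uc$ be spanned by stretch factors $\la_1, \dots, \la_k$ of elements of $\Ga$. The elements of $G$ have only finitely many distinct restrictions to $W$. Each restriction other than the inclusion fixes a proper subspace of $W$. We can therefore choose positive integers $n_j$ such that $u := \prod_j \la_j^{n_j}$ avoids all these subspaces. The stabilizer of $u \in \Uc$ then fixes $W$ pointwise. By additivity, $u = e^{\len(\ga)}$ for some $\ga \in \Ga$, so this stabilizer is an open subgroup of index at most $d^2$. Hence $W \subset \Uc_{\mathsf{K}}$ for a field $\mathsf{K}$ of degree at most $d^2$.
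\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:dichotomy}}

Let $r$ be as in Section \ref{subsec:rank}. If $r = 1$, then (a) holds by Proposition \ref{prop:rankone}.

If $r \ge 2$, then Propositions \ref{prop:ranktwo} and \ref{prop:gaps} give $\delta > 0$ such that every large $T$ is within $e^{-\delta T}$ of $\len(\Ga)$. Applying this to $T + e^{-\delta T}$, we find a length in $[T, T + 2 e^{-\delta T}]$. In particular, $\len(\Ga) \cap [0, T]$ has at least $e^{\delta T / 2}$ elements for large $T$. By Lemma \ref{lem:counting}, its $\Qb$-span has dimension at least $T^{-1} e^{\delta T / (2M)}$. After decreasing $\delta$, we obtain (b).

By Lemma \ref{lem:finite}, the span of $\len(\Ga)$ is finite-dimensional in case (a), so (a) and (b) exclude each other. This proves Theorem \ref{thm:dichotomy}.

If $\Ga$ is a group, then $\len(g) + \len(g^{-1}) > 0 = \len(\operatorname{id})$. So (a) fails, and Theorem \ref{thm:main} follows. \qed

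\section{Construction of arithmetic semigroups}

We prove Theorem \ref{thm:example} by treating three classes of surfaces.

\subsection{Surfaces with $\dim_{\Cb} \Tc \le 1$}

If $\Tc$ is a point, there are no pseudo-Anosov mapping classes. Otherwise, $S$ is a once-punctured torus or a four-times-punctured sphere. Then $\MF = (\Rb^2 \smallsetminus \{0\}) / \pm 1$, and $i(x, y)$ is a constant multiple of $|\det(x, y)|$.

Suppose a non-elementary subsemigroup has arithmetic spectrum. Then (b) fails for it, so $r = 1$. By \eqref{eqn:product}, the ratio $|\det(x, g^-)| / |\det(x, b^-)|$ is constant on $\La^+$. This ratio takes each value at no more than two points of $\PMF$. But $\La^+$ contains the infinitely many points $g^n [b^+]$, a contradiction.

\subsection{Punctured surfaces with $\dim_{\Cb} \Tc \ge 2$} \label{subsec:punctured}

Write $S = S_0 \smallsetminus \{p\}$. The surface $S_0$ has negative Euler characteristic and carries a pseudo-Anosov homeomorphism $\phi$. Choose a Riemann surface $X \in \Tc(S_0)$ on its axis, with the flat structure in which $\phi$ is affine and stretches horizontally. Let $\mathbb{D} \subset S_0$ be an open disk without singular points; we may assume $p \in \mathbb{D}$. Let $R \subset \mathbb{D}$ be a closed rectangle with horizontal and vertical sides.

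The horizontal foliation is minimal, so every long enough horizontal segment crosses the middle half of $R$ from left to right at least twice. For large $k$, the rectangle $\phi^k(R)$ is long and thin. After replacing $\phi$ by a power, we thus obtain a horseshoe: there are disjoint subrectangles $R_1, R_2 \subset R$ of full height such that each $\phi(R_j)$ is a subrectangle of $R$ of full width. Let $\la$ be the stretch factor of $\phi$.

For $u \in \mathbb{D}$, choose a homeomorphism $\tau_u$ of $S_0$ that is compactly supported in $\mathbb{D}$, sends $p$ to $u$, and depends continuously on $u$. For $u \in R_j$, the homeomorphism
$$
\tau_{\phi(u)}^{-1} \circ \phi \circ \tau_u
$$
fixes $p$. Since $R_j$ is connected, its class $g_j \in \Mod(S)$ does not depend on $u$.

Let $j_1, \dots, j_m \in \{1, 2\}$. The horseshoe has a periodic point with this itinerary: there is $u$ with $\phi^m(u) = u$ and $\phi^{k - 1}(u) \in R_{j_k}$ for $1 \le k \le m$. Represent $g_{j_k}$ using the point $\phi^{k - 1}(u)$. The product telescopes, and
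$$
g_{j_m} \cdots g_{j_1} = [\tau_u^{-1} \circ \phi^m \circ \tau_u].
$$
The restriction of $\phi^m$ to $S_0 \smallsetminus \{u\}$ is pseudo-Anosov with stretch factor $\la^m$. Hence so is $g_{j_m} \cdots g_{j_1}$.

It remains to check independence. Let $p_j \in R_j$ be the fixed point of $\phi$. The axis of $g_j$ passes through the point $o_j \in \Tc(S)$ given by $X \smallsetminus \{p_j\}$ with the marking $\tau_{p_j}$. The forgetful map $\Tc(S) \to \Tc(S_0)$ takes this axis bijectively onto the axis of $\phi$, and takes $o_j$ to $X$. If $g_1$ and $g_2$ were not independent, they would share an axis by (P3), and so $o_1 = o_2$. There would then be a conformal automorphism of $X$, isotopic to the identity of $S_0$, that sends $p_1$ to $p_2$. Since $X$ is hyperbolic, such an automorphism is the identity. This contradicts $p_1 \neq p_2$.

\subsection{Closed surfaces}

Let $S$ be closed of genus $n \ge 2$, and view it as a double cover of the sphere branched over $2n + 2$ points. Let $S'$ be the sphere punctured at these points. Section \ref{subsec:punctured} provides $g_1', g_2' \in \Mod(S')$ and $\la > 1$. Every homeomorphism of $S'$ lifts to $S$, so we can choose lifts $g_1, g_2 \in \Mod(S)$.

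A lift of a pseudo-Anosov homeomorphism of $S'$ is pseudo-Anosov on $S$ with the same stretch factor, because one-pronged singularities at the punctures lift to regular points. Hence every positive word of length $m$ in $g_1, g_2$ is pseudo-Anosov with stretch factor $\la^m$. Teichm\"uller maps lift to Teichm\"uller maps, so the induced map $\Tc(S') \to \Tc(S)$ is an isometric embedding, and it sends the axis of $g_j'$ to the axis of $g_j$. The axes of $g_1$ and $g_2$ are therefore distinct, and $g_1, g_2$ are independent. This completes the proof of Theorem \ref{thm:example}. \qed

\begin{thebibliography}{DMS24}

\bibitem[AH24]{AH} F.~Arana-Herrera, \emph{Effective mapping class group dynamics III: counting filling closed curves on surfaces}, Camb. J. Math. 12 (2024), 563--622.

\bibitem[AGY06]{AGY} A.~Avila, S.~Gou\"ezel, and J.-C.~Yoccoz, \emph{Exponential mixing for the Teichm\"uller flow}, Publ. Math. IH\'ES 104 (2006), 143--211.

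\bibitem[Ben00]{Benoist} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires II}, Adv. Stud. Pure Math. 26 (2000), 33--48.

\bibitem[Bir57]{Birkhoff} G.~Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957), 219--227.

\bibitem[CK26]{CK} I.~Choi and D.~M.~Kim, \emph{Non-arithmeticity of length spectra of subgroups of mapping class groups}, arXiv:2605.13064.

\bibitem[CS24]{CS} M.~Chow and P.~Sarkar, \emph{Exponential prime orbit theorems for Anosov subgroups}, arXiv:2408.11274.

\bibitem[Dal99]{Dalbo} F.~Dal'bo, \emph{Remarques sur le spectre des longueurs d'une surface et comptages}, Bol. Soc. Brasil. Mat. 30 (1999), 199--221.

\bibitem[DMS24]{DMS} B.~Delarue, D.~Monclair, and A.~Sanders, \emph{Locally homogeneous Axiom A flows I: projective Anosov subgroups and exponential mixing}, arXiv:2403.14257.

\bibitem[Dol98]{Dolgopyat} D.~Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998), 357--390.

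\bibitem[DJ18]{DJ} S.~Dyatlov and L.~Jin, \emph{Dolgopyat's method and the fractal uncertainty principle}, Anal. PDE 11 (2018), 1457--1485.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FLP79]{FLP} A.~Fathi, F.~Laudenbach, and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[Fri85]{Fried} D.~Fried, \emph{Growth rate of surface homeomorphisms and flow equivalence}, Ergodic Theory Dynam. Systems 5 (1985), 539--563.

\bibitem[GM91]{GM} F.~Gardiner and H.~Masur, \emph{Extremal length geometry of Teichm\"uller space}, Complex Variables Theory Appl. 16 (1991), 209--237.

\bibitem[Gek12]{Gekhtman} I.~Gekhtman, \emph{Dynamics of convex cocompact subgroups of mapping class groups}, arXiv:1204.1741.

\bibitem[GM23]{GMa} I.~Gekhtman and B.~Ma, \emph{Dynamics of subgroups of mapping class groups}, arXiv:2311.03779.

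\bibitem[HM79]{HM} J.~Hubbard and H.~Masur, \emph{Quadratic differentials and foliations}, Acta Math. 142 (1979), 221--274.

\bibitem[Ker80]{Kerckhoff} S.~Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology 19 (1980), 23--41.

\bibitem[Kim06]{Kim} I.~Kim, \emph{Length spectrum in rank one symmetric space is not arithmetic}, Proc. Amer. Math. Soc. 134 (2006), 3691--3696.

\bibitem[KN74]{KN} L.~Kuipers and H.~Niederreiter, \emph{Uniform distribution of sequences}, Wiley, 1974.

\bibitem[MS91]{MS} H.~Masur and J.~Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. 134 (1991), 455--543.

\bibitem[Mir04]{Mirzakhani} M.~Mirzakhani, \emph{Simple geodesics on hyperbolic surfaces and the volume of the moduli space of curves}, Ph.D. thesis, Harvard University, 2004.

\bibitem[Nau05]{Naud} F.~Naud, \emph{Expanding maps on Cantor sets and analytic continuation of zeta functions}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 116--153.

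\bibitem[Oer14]{Oertel} U.~Oertel, \emph{Measured lamination spaces for surface pairs}, arXiv:1404.3215.

\bibitem[PS25]{PS} G.~Peterzil and G.~Sapire, \emph{Irrationality of the length spectrum}, arXiv:2503.03461.

\bibitem[PR05]{PR} G.~Prasad and A.~S.~Rapinchuk, \emph{Zariski-dense subgroups and transcendental number theory}, Math. Res. Lett. 12 (2005), 239--249.

\bibitem[Vee90]{Veech} W.~A.~Veech, \emph{Moduli spaces of quadratic differentials}, J. Analyse Math. 55 (1990), 117--171.

\end{thebibliography}

\end{document}
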